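\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frpsl}{\mathfrak{psl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
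\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[Trace forms in characteristics two and three]{Simple Lie algebras with a trace form\\ in characteristics two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite dimensional simple Lie algebras over an algebraically closed field of characteristic $2$ or $3$ which have a projective representation with nonzero trace form are classified. They are the algebras $\frpsl_n$ in characteristic $2$, and the algebras $\frpsl_n$, $\frso_n$ and $\frsp_{2n}$ in characteristic $3$.

The simple algebras having a linear representation with nonzero trace form, and the algebras with nondegenerate Killing form, are obtained as consequences.
\end{abstract}

\maketitle

\section{Introduction}

Trace forms gave the first classification theorems for Lie algebras over an algebraically closed field of characteristic $p>0$. Following work of Seligman and of Mills and Seligman (see \cite{Sel67}), Block \cite{Blo62} proved for $p>3$ that a simple Lie algebra having a representation, or just a projective representation, with nonzero trace form is of classical type. Block and Zassenhaus \cite{BZ64} treated nonsimple algebras under the same restriction on $p$. The last open case of the converse, $E_8$ in characteristic $5$, was decided by Garibaldi and Premet \cite{Gar09}.

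Much less is known for $p=2$ and $p=3$, where the simple Lie algebras have not been classified. Brown \cite{Bro69} studied the algebras of characteristic $3$ with nondegenerate Killing form. Garibaldi \cite{Gar09} determined, in every characteristic, the simple algebraic groups having a representation with nonzero trace form. In that work both the algebra and the representation are assumed to come from a group. To the best of our knowledge, the problem for an abstract simple Lie algebra and an arbitrary representation has remained open in both characteristics.

This problem is solved here. It will be proved (Theorem \ref{th:main}) that a simple Lie algebra with a projective representation of nonzero trace form is isomorphic to $\frpsl_n$ if $p=2$, and to $\frpsl_n$, $\frso_n$ or $\frsp_{2n}$ if $p=3$. Neither the algebra nor the representation is assumed to be restricted. We do not treat the more general quotient trace forms of \cite{Blo62}, whose radical need not be central.

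The main tool is the projection, given by the trace form, of the traceless matrices onto the Lie algebra. Such projections are familiar from Richardson's reductive pairs \cite{Ric67}. Here the projection is used to carry associative identities over to the Lie algebra. Sections \ref{se:forms} and \ref{se:roots} introduce it and set up the root space decomposition. In Section \ref{se:three} it is used to exponentiate the root vectors in characteristic $3$, and in Section \ref{se:two} to recover the row and column indices of the matrix units in characteristic $2$. The classification is stated in Section \ref{se:main}, and linear representations and Killing forms are considered in Section \ref{se:applications}.

\section{Trace forms}\label{se:forms}

Throughout the paper, $k$ is an algebraically closed field of characteristic $p>0$, and all algebras and modules are finite dimensional. The basic facts on restricted Lie algebras, tori and $p$-characters may be found in \cite{SF88}. We write $\frpsl_n$ for the quotient of $\frsl_n(k)$ by its center, so that $\frpsl_n=\frsl_n$ if $p\nmid n$.

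\begin{df}
A \emph{projective representation} of a simple Lie algebra $\cL$ is a homomorphism $\rho\colon\cL\to\frgl(V)/k1$. Let $\frg$ be the preimage of $\rho(\cL)$ in $\frgl(V)$ and let $\frs=[\frg,\frg]$, so that $\frg=\frs+k1$. The \emph{trace form} of $\rho$ is
\[
\beta(x,y)=\tr(\tilde x\tilde y),
\]
where $\tilde x,\tilde y\in\frs$ lift $\rho(x),\rho(y)$.
\end{df}

The elements of $\frs$ are traceless, so $\beta$ is well defined. In fact, it may be computed with any lifts in $\frg$ such that one of them is traceless. The form $\beta$ is symmetric and invariant, and hence it is either zero or nondegenerate. If $\rho$ comes from a linear representation, then $\frs$ is the image of $\cL$ and $\beta$ is the usual trace form.

The trace form of $V$ is the sum of the trace forms of its composition factors, so we may restrict ourselves to irreducible modules. Until the end of Section \ref{se:two}, \emph{$\cL$ will be a simple Lie algebra with an irreducible projective representation on $V$ whose trace form $\beta$ is nonzero}. We identify $\cL$ with $\frg/k1$.

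Define $\pi\colon\frsl(V)\to\cL$ by
\[
\beta(\pi(a),y)=\tr(a\tilde y)\qquad\text{for all }y\in\cL.
\]

\begin{proposition}\label{pr:pi}
The following assertions hold:
\begin{enumerate}
\item $\pi([\tilde x,a])=[x,\pi(a)]$ for any $a\in\frsl(V)$ and any lift $\tilde x\in\frg$ of $x\in\cL$. If $\tilde x$ is traceless, then $\pi(\tilde x)=x$.
\item $\frg$ is closed under $p$-th powers. In particular, $\cL$ is restricted.
\end{enumerate}
\end{proposition}

\begin{proof}
The first part follows from the invariance of the trace and the nondegeneracy of $\beta$.

Let $a\in\frs$. Then $\tr(a^p)=\tr(a)^p=0$, so $\pi(a^p)$ is defined. Let $b\in\frg$ be a lift of it. For $\tilde y\in\frg$, the element $[a^p,\tilde y]=(\ad a)^p(\tilde y)$ lies in $\frs$, and by (i) its image in $\cL$ is $[\pi(a^p),y]$. Hence the derivation $\ad(a^p-b)$ maps $\frg$ into $k1$, so it annihilates $\frs$. By Schur's Lemma $a^p-b\in k1$, and thus $a^p\in\frg$. Since $\frg=\frs+k1$, this proves (ii).
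\end{proof}

\section{The root space decomposition}\label{se:roots}

Fix a maximal torus $\frt$ of $\cL$. It is nonzero by Engel's Theorem. Let $\tilde\frt$ be its preimage in $\frg$. Any $h\in\frt$ with $h^{[p]}=h$ has a lift with $\tilde h^p=\tilde h$. These lifts commute, because $\ad\tilde h$ is semisimple and $(\ad\tilde h)^2(\tilde\frt)=0$. Therefore $\tilde\frt$ is a maximal torus of $\frg$, and
\[
T=\{h\in\tilde\frt: h^p=h\}
\]
is an $\FF_p$-form of $\tilde\frt$ containing $1$. Consider the weight space decompositions
\[
V=\bigoplus_\mu V_\mu,\qquad \cL=\cL_0\oplus\Bigl(\bigoplus_{\alpha\in\Phi}\cL_\alpha\Bigr).
\]
Weights and roots are regarded as linear forms on $\tilde\frt$. They map $T$ to $\FF_p$, with $\mu(1)=1$ and $\alpha(1)=0$. For $\alpha\in\Phi$, the root space $\frg_\alpha$ lies in $\frs$ and maps isomorphically onto $\cL_\alpha$, and these two spaces will be identified.

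The next proof adapts a standard argument (see \cite{Sel67}, or \cite[Lemma 2.9]{ACE26}) to projective representations.

\begin{proposition}\label{pr:cartan}
The restriction of $\beta$ to $\frt$ is nondegenerate, and $\cL_0=\frt$.
\end{proposition}

\begin{proof}
Since $\beta(\cL_\alpha,\cL_\gamma)=0$ unless $\alpha+\gamma=0$, the form is nondegenerate on $\cL_0$. Let $\tilde x$ be a traceless lift of $x\in\cL_0$. It commutes with $\tilde\frt$, and its semisimple and nilpotent parts lie in $\frg$. By maximality, the semisimple part lies in $\tilde\frt$. Denote its image in $\frt$ by $x_s$. Then
\[
\beta(h,x)=\beta(h,x_s)\qquad\text{for all }h\in\frt.
\]
Hence any element of $\frt$ orthogonal to $\frt$ is orthogonal to $\cL_0$, and is zero. Thus $\cL_0=\frt\oplus\frn$, where $\frn=\cL_0\cap\frt^\perp$ is a subalgebra on which $\beta$ is nondegenerate. For $x\in\frn$ we get $x_s=0$, so each element of the preimage $\tilde\frn$ of $\frn$ has a single eigenvalue.

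As $\beta$ is nonzero on $\frt$, there is a weight $\mu$ with $p\nmid\dim V_\mu$. The eigenvalue of $a\in\tilde\frn$ is then $\tr(a\vert_{V_\mu})/\dim V_\mu$. The kernel of this linear form is a Lie algebra of nilpotent operators which maps onto $\frn$. By Engel's Theorem $\beta$ vanishes on $\frn$, so $\frn=0$.
\end{proof}

For $\alpha\in\Phi$ define $t_\alpha\in\frt$ by $\beta(t_\alpha,h)=\alpha(h)$, and put $(\alpha\vert\gamma)=\beta(t_\alpha,t_\gamma)$. The $t_\alpha$ span $\frt$, since the center of $\cL$ is trivial, and in $\cL$ we have
\begin{equation}\label{eq:xy}
[x,y]=\beta(x,y)t_\alpha\qquad(x\in\cL_\alpha,\ y\in\cL_{-\alpha}).
\end{equation}
Any element of $T$ is congruent modulo $\FF_p1$ to a traceless one. (If $p\mid\dim V$, then all of $\frg$ is traceless.) Hence $\beta$ takes values in $\FF_p$ on the image of $T$. It follows that $t_\alpha$ has a lift in $T$, and that $(\alpha\vert\gamma)\in\FF_p$.

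The subspaces $\bigoplus_{i\in\FF_p}V_{\mu+i\alpha}$ will be called the \emph{$\alpha$-strings} of $V$. They are invariant under $\tilde\frt$ and $\frg_{\pm\alpha}$.

\begin{lemma}\label{le:string}
Assume that $\beta$ is not identically zero on $\{h\in\frt:\alpha(h)=0\}$. Then some $\alpha$-string has dimension prime to $p$, and there is a lift $z_\alpha\in T$ of $t_\alpha$ such that, in $\frgl(V)$,
\begin{equation}\label{eq:zalpha}
[x,y]=\beta(x,y)z_\alpha\qquad(x\in\frg_\alpha,\ y\in\frg_{-\alpha}).
\end{equation}
\end{lemma}

\begin{proof}
The elements of $\tilde\frt$ annihilated by $\alpha$ act as scalars on each $\alpha$-string, so the hypothesis gives a string $U$ with $p\nmid\dim U$. There is then a unique lift $z_\alpha$ of $t_\alpha$ with trace zero on $U$, and it lies in $T$. The two sides of \eqref{eq:zalpha} differ by a scalar and have trace zero on $U$, so they are equal.
\end{proof}

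Finally, let $x\in\frg_\alpha$. Then $x^p\in\tilde\frt$, and the cyclic property of the trace shows that $x^p$ has the same trace $\tau_U$ on each of the $p$ weight spaces of an $\alpha$-string $U$. Therefore,
\begin{equation}\label{eq:xp}
\tr(x^ph)=\binom{p}{2}\,\alpha(h)\sum_U\tau_U\qquad(h\in\tilde\frt).
\end{equation}

\section{Characteristic three}\label{se:three}

Assume in this section that $p=3$. By \eqref{eq:xp}, $x^{[3]}=0$ in $\cL$ for any $x\in\cL_\alpha$, $\alpha\in\Phi$. The first part of the next lemma is the counterpart of a well-known step in \cite{Blo62,Sel67}.

\begin{lemma}\label{le:rank_one}
Let $\alpha\in\Phi$. Then:
\begin{enumerate}
\item $(\alpha\vert\alpha)\neq0$.
\item The dimension of $\cL_\alpha$ is $1$ or $3$, and the subalgebra $kt_\alpha\oplus\cL_\alpha\oplus\cL_{-\alpha}$ is isomorphic to $\frsl_2$ or $\frpsl_3$, respectively.
\end{enumerate}
\end{lemma}

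\begin{proof}
Take $x\in\frg_\alpha$ and $y\in\frg_{-\alpha}$ with $\tr(xy)=1$, and $h\in\tilde\frt$ with $\alpha(h)=1$. If $(\alpha\vert\alpha)=0$, the semisimple operator $z=[x,y]$ commutes with $x$, $y$ and $h$, and
\[
[x^2,y^2]=2z(xy+yx),\qquad [hy,x]=xy-hz.
\]
The first identity shows that $xy$ has trace zero on each eigenspace of $z$ with nonzero eigenvalue, and the second that it has trace zero on $\ker z$. This contradiction proves (i).

Put $X=\cL_\alpha$, $Y=\cL_{-\alpha}$, $z=t_\alpha/(\alpha\vert\alpha)$, and write $[x,y]=\langle x,y\rangle z$ for $x\in X$, $y\in Y$. This pairing is nondegenerate by \eqref{eq:xy}. We have $[X,X]\subseteq Y$, and the Jacobi identity gives
\begin{equation}\label{eq:jacobi}
[[x,x'],y]=\langle x,y\rangle x'-\langle x',y\rangle x.
\end{equation}
Hence the bracket $\bigwedge^2X\to Y$ is injective, so $\dim X\leq3$. The trilinear form $\langle x'',[x,x']\rangle$ is alternating, and this excludes $\dim X=2$. The case $\dim X=1$ is clear. If $\dim X=3$, choose a basis $x_1,x_2,x_3$ with $\langle x_3,[x_1,x_2]\rangle=1$, and let $y_1,y_2,y_3$ be the dual basis. By \eqref{eq:jacobi}, the multiplication is (indices modulo $3$)
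\begin{equation}\label{eq:table}
\begin{gathered}
[z,x_i]=x_i,\qquad [z,y_i]=-y_i,\qquad [x_i,y_j]=\delta_{ij}z,\\
[x_i,x_{i+1}]=y_{i+2},\qquad [y_i,y_{i+1}]=x_{i+2}.
\end{gathered}
\end{equation}
All this applies to $\frpsl_3$ with its natural projective representation, $z=\diag(1,0,-1)$, and $X$ spanned by $E_{12},E_{23},E_{31}$. So \eqref{eq:table} is the table of $\frpsl_3$.
\end{proof}

\begin{lemma}\label{le:psl3}
The trace form of any linear representation of $\frpsl_3$ is zero.
\end{lemma}

\begin{proof}
Write $\cP=\frpsl_3=kz\oplus X\oplus Y$ as above, and let $\beta_0$ be the trace form of its natural projective representation. By \eqref{eq:table}, $SL(X)$ acts on $\cP$ by automorphisms which fix $z$ and preserve $\beta_0$.

It is enough to consider an irreducible module $M$. Its $p$-character is $\chi=\beta_0(w,\cdot)$ for some $w\in\cP$. A traceless $3\times3$ matrix with a repeated eigenvalue is a scalar plus a nilpotent matrix. By the Jordan canonical form, after twisting $M$ by an element of $PGL_3$ we may assume that $w\in kz$ or $w\in X$. In both cases $\chi$ is fixed by the stabilizer $H$ in $SL(X)$ of some nonzero vector of $X$. The group $H$ is connected, and the only endomorphisms of $X$ commuting with it are the scalars.

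Being connected, $H$ fixes each of the finitely many isomorphism classes of irreducible modules for the reduced enveloping algebra $u_\chi(\cP)$. Hence the trace of $M$ is an $H$-invariant function on $u_\chi(\cP)$. As $z^3-z$ acts as a scalar, $z$ is diagonalizable on $M$ with eigenvalues in a coset $\lambda+\FF_3$. Let $e_j$ be the projection for the eigenvalue $\lambda+j$, which is a polynomial in $z$. The bilinear form $\tr(e_0yx)$ on $X\times Y$ is $H$-invariant, so it equals $c\langle x,y\rangle$ for some $c\in k$. Therefore,
\[
\sum_{i=1}^3\tr\bigl(e_0[x_i,x_{i+1}]x_{i+2}\bigr)=3c=0.
\]
But $xe_j=e_{j+1}x$ for $x\in X$, so the cyclic property of the trace shows that the left hand side is
\[
\sum_{j\in\FF_3}\tr\bigl(e_j[x_1,x_2]x_3\bigr)=\tr(y_3x_3).
\]
The trace form of $M$ is a multiple of $\beta_0$, and $\beta_0(y_3,x_3)\neq0$, so it is zero.
\end{proof}

The obstruction to the truncated exponential of a derivation being an automorphism is a well-known $2$-cocycle (see \cite{Ger64,Mat05}). We will use $\pi$ twice: first to write this cocycle as a coboundary, and then to build a grading in which it must vanish.

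\begin{proposition}\label{pr:exp}
Assume that $\dim\frt\geq2$, and let $\alpha\in\Phi$. Then $\dim\cL_\alpha=1$, and for $D=\ad x$ with $x\in\cL_\alpha$, the map $\exp D=1+D+\frac12D^2$ is an automorphism of $\cL$.
\end{proposition}

\begin{proof}
The proof is divided into four steps.

\noindent\textbf{1.}\quad
Since $(\alpha\vert\alpha)\neq0$, the form $\beta$ is nondegenerate on the nonzero subspace $\ker\alpha$ of $\frt$. By Lemma \ref{le:string}, $kz_\alpha\oplus\frg_\alpha\oplus\frg_{-\alpha}$ is a subalgebra of $\frgl(V)$ which maps isomorphically onto its image in $\cL$. Its trace form is nonzero, so Lemmas \ref{le:rank_one} and \ref{le:psl3} give $\dim\cL_\alpha=1$. This holds for every root.

\noindent\textbf{2.}\quad
Put $S(a,b)=[D^2a,Da']\big\vert_{a'=b}+[Da,D^2b]$, that is,
\[
S(a,b)=[D^2a,Db]+[Da,D^2b].
\]
As $D^3=0$, we have $D(S(a,b))=2[D^2a,D^2b]$, and
\[
[(\exp D)a,(\exp D)b]-(\exp D)[a,b]=\tfrac12S(a,b)+\tfrac14[D^2a,D^2b].
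\]
So it suffices to prove that $S=0$.

For $a\in\frgl(V)$ let $\Gamma(a)=xax^2-x^2ax$. In a free associative ring we have $3\Gamma=(\ad x)^3-\ad(x^3)$. Hence Leibniz's rule gives, there and consequently in any associative ring,
\[
\Gamma([a,b])-[\Gamma(a),b]-[a,\Gamma(b)]=S(a,b).
\]
Now $\Gamma(1)=0$ and $\Gamma(a)$ is always traceless, so $\pi\circ\Gamma$ induces an endomorphism $\theta$ of $\cL$. By Proposition \ref{pr:pi}, in $\cL$ we get
\begin{equation}\label{eq:coboundary}
S(a,b)=\theta([a,b])-[\theta(a),b]-[a,\theta(b)].
\end{equation}
As $3\alpha=0$, $\theta$ commutes with $\ad\frt$. Thus it preserves $\frt$ and each root space.

\noindent\textbf{3.}\quad
Take $h\in T$ with $\alpha(h)=1$, and let $V^0,V^1,V^2$ be its eigenspaces, indexed by the integers $0,1,2$. This gives a $\ZZ$-grading on $\frgl(V)$, with $\Hom(V^i,V^{i'})$ of degree $i'-i$. Let $N$ be the projection onto the sum of the components of negative degree. Each degree can be written uniquely as $j-3e$ with $j\in\{0,1,2\}$ and $e\in\{0,1\}$, and $N$ acts on that component as $e$. Hence, if $a$ and $b$ are eigenvectors of $\ad h$ with eigenvalues $j,j'\in\{0,1,2\}$, then
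\begin{equation}\label{eq:carry}
N([a,b])=[N(a),b]+[a,N(b)]-\varepsilon[a,b],
\end{equation}
where $\varepsilon=1$ if $j+j'\geq3$, and $\varepsilon=0$ otherwise.

The map $N$ annihilates $\tilde\frt$, commutes with $\ad\tilde\frt$ and takes traceless values. So $\pi\circ N$ induces an endomorphism of $\cL$ which satisfies \eqref{eq:carry} too. It is zero on $\frt$ and, by Step 1, it is a scalar $c_\gamma$ on each $\cL_\gamma$. Let $j_\gamma\in\{0,1,2\}$ represent $\gamma(h)$. Then \eqref{eq:carry} says that
\[
\deg\frt=0,\qquad \deg\cL_\gamma=(j_\gamma,c_\gamma)
\]
defines a grading on $\cL$ by the abelian group $A=(\ZZ\oplus k)/\ZZ(3,1)$.

\noindent\textbf{4.}\quad
In this grading $S$ is homogeneous of degree $3\deg\cL_\alpha=(3,0)$, which is nonzero in $A$. The right hand side of \eqref{eq:coboundary} is homogeneous of degree $0$. Therefore $S=0$.
\end{proof}

The following facts in characteristic $3$ will be needed (see \cite{Ste61,Hog82}). The Lie algebra of a simply connected simple algebraic group of type other than $G_2$ is simple modulo its center, and this center is the common kernel of the roots in the Lie algebra of a maximal torus. The Lie algebra of type $G_2$ has a unique minimal ideal, which is isomorphic to $\frpsl_3$.

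\begin{theorem}\label{th:three}
If $p=3$, then $\cL$ is isomorphic to $\frpsl_n$, $\frso_n$ or $\frsp_{2n}$ for some $n$.
\end{theorem}

\begin{proof}
If $\dim\frt=1$, then $\Phi=\{\pm\alpha\}$ and Lemma \ref{le:rank_one} applies. Assume that $\dim\frt\geq2$.

\noindent\textbf{1.}\quad
Let $G$ be the identity component of the (reduced) algebraic group of automorphisms of $\cL$. The root spaces generate a nonzero ideal, and hence all of $\cL$. So Proposition \ref{pr:exp} shows that $\Lie(G)$ contains $\ad\cL$, which is a $G$-invariant ideal. Thus $\cL$ is a faithful irreducible $G$-module, and $G$ is reductive. Its center consists of scalar automorphisms, so it is trivial and $G$ is semisimple.

The ideal $\ad\cL$ is not abelian and is invariant under a maximal torus of $G$. Hence it contains a root vector of some simple factor $G_1$ of $G$. By simplicity, $\ad\cL\subseteq\Lie(G_1)$. If $G_1$ has type $G_2$, then $\cL\cong\frpsl_3$.

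Otherwise, let $\frg_1$ be the Lie algebra of the simply connected cover of $G_1$. A derivation commuting with $\ad\cL$ is zero, so $\Lie(G_1)$ has trivial center. Therefore the image of $\frg_1$ in $\Lie(G_1)$ is the simple algebra $\frg_1/Z(\frg_1)$. This image is an ideal containing all the root vectors, so it meets $\ad\cL$ and coincides with it. Hence $\cL\cong\frg_1/Z(\frg_1)$, and it remains to exclude the types $F_4$, $E_6$, $E_7$ and $E_8$.

\noindent\textbf{2.}\quad
Suppose that $\cL$ has one of these types, and take as $\frt$ the standard maximal torus. The root spaces have dimension one, so $\Phi$ is identified with the usual root system. For $\alpha\in\Phi$, the element $a_\alpha=2z_\alpha/(\alpha\vert\alpha)$ of $T\cap\frs$ lifts the coroot of $\alpha$. Consider the reflection $s_\alpha(h)=h-\alpha(h)a_\alpha$ of $T$. It acts on weights by $\mu\mapsto\mu-\mu(a_\alpha)\alpha$.

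Let $m(\mu)$ be the class of $\dim V_\mu$ modulo $3$. On each $\alpha$-string, $a_\alpha$ has trace zero and takes the values $0,1,-1$ on the three weights. Hence $m$ is $s_\alpha$-invariant. No other lift in $T$ of the coroot gives a reflection with this property. Otherwise $m$ would be invariant under translation by $\alpha$, and every $\alpha$-string would have dimension divisible by $3$, contrary to Lemma \ref{le:string}. Applying this uniqueness to $s_\alpha s_\gamma s_\alpha$ we obtain $s_\alpha(a_\gamma)=a_{s_\alpha(\gamma)}$.

Thus the group generated by the $s_\alpha$ permutes the $a_\gamma$ in the same way as the Weyl group $W$ permutes the roots. It also preserves the symmetric multilinear form on $T$ given by
\[
Q(h_1,h_2,h_3,h_4)=\tr(h_1h_2h_3h_4)=\sum_\mu m(\mu)\mu(h_1)\mu(h_2)\mu(h_3)\mu(h_4).
\]

\noindent\textbf{3.}\quad
There is a subsystem $\Psi=\{\pm\epsilon_i\pm\epsilon_j:1\leq i<j\leq4\}$ of type $D_4$ all of whose automorphisms are induced by $W$. In $F_4$, take the long roots. In $E_6\subset E_7\subset E_8$, take the roots of $E_6$ fixed by the diagram automorphism, whose centralizer in $W(E_6)$ is $W(F_4)$.

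By Step 2, the span of the $a_\gamma$, $\gamma\in\Psi$, is spanned by the four elements attached to the simple roots of $\Psi$. Their Gram matrix is a nonzero multiple of the Cartan matrix, whose determinant is $4$. So this span can be identified with $\FF_3\epsilon_1\oplus\cdots\oplus\FF_3\epsilon_4$, with $a_\gamma$ corresponding to $\gamma$, and $\tr(\epsilon_i\epsilon_j)=b\delta_{ij}$ for some $b\neq0$.

Since $\epsilon_i\in T$, we have $Q(\epsilon_i,\epsilon_i,\epsilon_i,\epsilon_i)=\tr(\epsilon_i^2)=b$. By invariance under signed permutations, $c=Q(\epsilon_i,\epsilon_i,\epsilon_j,\epsilon_j)$ does not depend on $i\neq j$, and $Q$ vanishes on basis vectors whenever some index occurs an odd number of times. There is an automorphism of $\Psi$ which takes $\epsilon_1$ and $\epsilon_2$ to
\[
u=\tfrac12(\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4)\quad\text{and}\quad v=\tfrac12(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4).
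\]
Therefore,
\[
c=Q(u,u,v,v)=\tfrac1{16}\bigl(4b+(12-8)c\bigr)=b+c,
\]
which contradicts $b\neq0$.
\end{proof}

\section{Characteristic two}\label{se:two}

Assume now that $p=2$. Then $\alpha=-\alpha$, and $\beta$ is alternating because $\tr(a^2)=\tr(a)^2$. In particular, $\dim\frt$ is even and $(\alpha\vert\alpha)=0$. By \eqref{eq:xp} we may write
\[
x^{[2]}=q(x)t_\alpha\qquad(x\in\cL_\alpha).
\]
By \eqref{eq:xy}, $q$ is a quadratic form on $\cL_\alpha$ whose polar form is the nondegenerate form $\beta$.

Since $t_\alpha$ is not central, for any root $\alpha$ there is a root $\gamma$ with $(\alpha\vert\gamma)=1$. For such a pair and $x\in\cL_\alpha$, the map $(\ad x)^2$ is the scalar $q(x)$ on $\cL_\gamma\oplus\cL_{\alpha+\gamma}$. So $\alpha+\gamma$ is a root, and $\ad x$ is bijective on this sum if $q(x)\neq0$. If $y\in\cL_\gamma$ and $w=[x,y]$, then $[w,x]=q(x)y$ and $[w,y]=q(y)x$. As $(\ad w)^2(x)=q(w)x$, we get
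\[
q([x,y])=q(x)q(y).
\]
Fix $x_0\in\cL_\alpha$ and $y_0\in\cL_\gamma$ with $q(x_0)=q(y_0)=1$, and identify $\cL_\alpha$ and $\cL_\gamma$ with $\cC=\cL_{\alpha+\gamma}$ by means of the isometries $\ad y_0$ and $\ad x_0$. The bracket $\cL_\alpha\times\cL_\gamma\to\cL_{\alpha+\gamma}$ turns $\cC$ into a unital composition algebra, which will be called a \emph{coordinate algebra} of the pair $(\alpha,\gamma)$. By \cite[Chapter 1]{SV00}, $\cC$ is isomorphic to $k\times k$, to the algebra of $2\times2$ matrices, or to the octonion algebra, and in the last case its left nucleus is $k1$.

For $h\in\tilde\frt$, define an endomorphism $M_h$ of each root space by $M_h(x)=\pi(hx)$. If $x,y\in\cL_\alpha$, then $\tr(hxy)+\tr(hyx)=\tr(h[x,y])$, that is,
\begin{equation}\label{eq:adjoint}
\beta(M_hx,y)+\beta(x,M_hy)=\alpha(h)\beta(x,y).
\end{equation}
In particular, $M_h$ is not a scalar on $\cL_\alpha$ if $\alpha(h)\neq0$. If $x\in\cL_\alpha$ and $y\in\cL_\gamma$ for two different roots, applying $\pi$ to the identities $h[x,y]=[hx,y]+\gamma(h)yx=[x,hy]+\alpha(h)xy$ gives
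\begin{equation}\label{eq:Mh}
M_h[x,y]=[M_hx,y]+\gamma(h)\pi(yx)=[x,M_hy]+\alpha(h)\pi(xy).
\end{equation}

Consider the following condition:
\begin{equation}\tag{$*$}
\text{for each $\alpha\in\Phi$, Equation \eqref{eq:zalpha} holds for some lift $z_\alpha$ of $t_\alpha$.}
\end{equation}
It is satisfied if the representation is linear. By Lemma \ref{le:string}, it is also satisfied, with $z_\alpha\in T$, if $\dim\frt\geq4$. Assume $(*)$, and take $h\in\tilde\frt$ and $h_1\in T$ with $\alpha(h)=0$ and $\alpha(h_1)=1$. For $x,y\in\frg_\alpha$ we have $\tr(hxy)=\tr(h[h_1,x]y)=\tr(hh_1[x,y])$. Hence
\begin{equation}\label{eq:lambda}
M_h\ \text{acts on $\cL_\alpha$ as the scalar}\ \lambda_\alpha(h)=\tr(hh_1z_\alpha)\quad\text{if }\alpha(h)=0.
\end{equation}

\begin{proposition}\label{pr:coordinate}
A coordinate algebra $\cC$ has dimension $2$ or $4$. If $(*)$ holds, then $\cC\cong k\times k$, and the two $q$-isotropic lines of each root space are invariant under all the $M_h$.
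\end{proposition}

\begin{proof}
Let $\cC$ be attached to $(\alpha,\gamma)$, and take $h$ with $\alpha(h)=1$ and $\gamma(h)=0$. Let $f$ and $f'$ be the endomorphisms of $\cC$ given by $M_h$ on $\cL_\alpha$ and on $\cL_{\alpha+\gamma}$. By \eqref{eq:Mh}, $f'(ab)=f(a)b$. So $f=f'$ is the left multiplication by an element $u$ of the left nucleus. By \eqref{eq:adjoint}, $u\notin k1$, and this excludes the octonions.

In the same way, if $\alpha(h')=0$ and $\gamma(h')=1$, then $M_{h'}$ acts on $\cC$ as the right multiplication by an element $v$. Under $(*)$, Equation \eqref{eq:lambda} shows that $M_{h+h'}$ is a scalar $c$ on $\cC$, so $ua+av=ca$ for all $a$. With $a=1$ we get $v=u+c1$, and hence $u$ is central. Therefore $\cC\cong k\times k$. Left multiplication by $u$ preserves the two isotropic lines of $k\times k$. Together with \eqref{eq:lambda}, this gives the last assertion.
\end{proof}

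\begin{theorem}\label{th:two}
If $p=2$, then $\cL$ is isomorphic to $\frpsl_n$ for some $n\geq3$.
\end{theorem}

\begin{proof}
If $\dim\frt=2$, then $\Phi=\{\alpha,\gamma,\alpha+\gamma\}$. By \eqref{eq:xy} and the invariance of $\beta$, the algebra $\cL$ is determined by $\cC$. So there is at most one such algebra in each of the dimensions $8$ and $14$, and none in other dimensions. These are realized by $\frpsl_3$ and $\frpsl_4$ with their diagonal tori.

Assume from now on that $\dim\frt\geq4$.

\noindent\textbf{1.}\quad
By \eqref{eq:lambda}, $\lambda_\alpha$ maps $T\cap\ker\alpha$ to $\FF_2$. Let $e(\alpha)$ be the set of its two extensions to linear forms $T\to\FF_2$. They differ by $\alpha$, so $e(\alpha)$ determines $\alpha$. We regard $e(\alpha)$ as an edge, whose vertices lie in the dual space $T^*$. Since $\alpha(z_\alpha)=0$ and $\lambda_\alpha(z_\alpha)=\tr(z_\alpha h_1)=1$, both vertices of $e(\alpha)$ take the value $1$ on $z_\alpha$.

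\noindent\textbf{2.}\quad
We claim that if $\alpha\neq\gamma$ and $[\cL_\alpha,\cL_\gamma]\neq0$, then $e(\alpha)$, $e(\gamma)$ and $e(\alpha+\gamma)$ are the sides of a triangle, and $(\alpha\vert\gamma)=1$.

By \eqref{eq:Mh}, the forms $\lambda_\alpha$, $\lambda_\gamma$ and $\lambda_{\alpha+\gamma}$ agree on $\ker\alpha\cap\ker\gamma$. So the three edges lie in an affine plane over $\FF_2$ and have different directions. Hence they either have a common vertex or form a triangle. Take $x\in\frg_\alpha$, $y\in\frg_\gamma$ and $w\in\frg_{\alpha+\gamma}$ with $\beta([x,y],w)=1$. The Jacobi identity in $\frg$ and \eqref{eq:zalpha} give
\[
z_\alpha+z_\gamma+z_{\alpha+\gamma}=0.
\]
By Step 1, the common vertex $\mu$ of $e(\alpha)$ and $e(\gamma)$ satisfies $\mu(z_{\alpha+\gamma})=0$. So $\mu\notin e(\alpha+\gamma)$ and the edges form a triangle. Then $\mu+\alpha\in e(\alpha+\gamma)$, so $\alpha(z_{\alpha+\gamma})=1$, which means that $(\alpha\vert\gamma)=1$.

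\noindent\textbf{3.}\quad
Call two roots $\alpha,\gamma$ adjacent if $(\alpha\vert\gamma)=1$. By Step 2, for any connected component $\Sigma$ of $\Phi$, the sum $\sum_{\alpha\in\Sigma}(kt_\alpha+\cL_\alpha)$ is an ideal. Hence $\Phi$ is connected.

Call a subset $K$ of $T^*$ \emph{complete} if every two-element subset $\{i,j\}$ of $K$ is the edge of a root $\alpha_{ij}$, and $(\alpha_{ij}\vert\alpha_{il})=1$ for any different $i,j,l\in K$. Take a maximal complete set $K$ containing some edge. We claim that every root is one of the $\alpha_{ij}$.

Otherwise, there is a root $\gamma$ not of this form which is adjacent to some $\alpha_{ij}$. By Step 2 we may assume that $e(\gamma)=\{i,r\}$, with $r\notin K$. For $l,l'\in K\setminus\{i\}$ different, the edge $\{l,l'\}$ is disjoint from $e(\gamma)$, so $(\gamma\vert\alpha_{ll'})=0$. It follows that $(\gamma\vert\alpha_{il})=1$ for all $l\neq i$ in $K$. Hence $\{r,l\}$ is the edge of the root $\alpha_{rl}=\gamma+\alpha_{il}$, and $(\alpha_{rl}\vert\alpha_{ll'})=1$. The three pairings between the sides of a triangle are equal, so $K\cup\{r\}$ is complete, a contradiction.

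Label the elements of $K$ as $\mu_0,\ldots,\mu_{n-1}$, and index the roots accordingly. Note that $n\geq3$, and that the root spaces attached to disjoint edges commute.

\noindent\textbf{4.}\quad
Let $\ell$ be an isotropic line in $\cL_{\alpha_{0i}}$. By Proposition \ref{pr:coordinate} and \eqref{eq:lambda}, there is a scalar $c(\ell)$ such that $M_h$ acts on $\ell$ as $\mu_0(h)+c(\ell)\alpha_{0i}(h)$ for all $h$. By \eqref{eq:adjoint}, the scalars of the two isotropic lines of $\cL_{\alpha_{0i}}$ add up to $1$.

Let $j\neq0,i$. As the coordinate algebra is $k\times k$, there is exactly one isotropic line $\ell'$ in $\cL_{\alpha_{0j}}$ with $[\ell,\ell']\neq0$. Take $h$ with $\alpha_{0i}(h)=\alpha_{0j}(h)=1$. Then \eqref{eq:Mh} gives $[M_hx,y]+[x,M_hy]=[x,y]$ for $x\in\ell$ and $y\in\ell'$, so $c(\ell)+c(\ell')=1$.

Consequently, there are $c\in k$ and isotropic bases $\{e_i,f_i\}$ of the spaces $\cL_{\alpha_{0i}}$ such that $c(ke_i)=c$, $c(kf_i)=c+1$ and $\beta(e_i,f_i)=1$. They satisfy
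\[
[e_i,e_j]=0=[f_i,f_j],\qquad [e_i,f_i]=t_{\alpha_{0i}},
\]
and $[e_i,f_j]$ and $[e_j,f_i]$ span $\cL_{\alpha_{ij}}$ for $i\neq j$. Moreover,
\begin{equation}\label{eq:triple}
[[e_i,f_j],e_l]=\delta_{jl}e_i+\delta_{ij}e_l,\qquad [[e_i,f_j],f_l]=\delta_{il}f_j+\delta_{ij}f_l.
\end{equation}
By symmetry it is enough to check the first formula. For $i=j$ it expresses the values $(\alpha_{0i}\vert\alpha_{0l})$. Both sides are symmetric in $i$ and $l$, so the case $l=j$ follows. For $l=i\neq j$ it holds because $q(e_i)=0$. If $i,j,l$ are different, it holds because the edges of $\alpha_{ij}$ and $\alpha_{0l}$ are disjoint.

\noindent\textbf{5.}\quad
Let $E$ and $F$ be the spans of the $e_i$ and of the $f_i$. Then $\cL=E\oplus[E,F]\oplus F$, and $[E,F]$ acts faithfully on $E\oplus F$, since the center of $\cL$ is trivial. Hence $\cL$ is determined up to isomorphism by \eqref{eq:triple}. The simple algebra $\frpsl_n$ has the same description, with the matrix units $e_i=E_{i0}$ and $f_i=E_{0i}$. Therefore $\cL\cong\frpsl_n$.
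\end{proof}

\section{The main result}\label{se:main}

The results of the last two sections can now be put together.

\begin{theorem}\label{th:main}
Let $\cL$ be a finite dimensional simple Lie algebra over an algebraically closed field of characteristic $p\in\{2,3\}$. Then $\cL$ has a finite dimensional projective representation with nonzero trace form if and only if one of the following holds:
\begin{itemize}
\item $p=2$ and $\cL$ is isomorphic to $\frpsl_n$ $(n\geq3)$.
\item $p=3$ and $\cL$ is isomorphic to $\frpsl_n$ $(n\geq2)$, $\frso_n$ $(n\geq7)$ or $\frsp_{2n}$ $(n\geq2)$.
\end{itemize}
\end{theorem}

\begin{proof}
The algebras in the list are simple, and their natural projective representations have nonzero trace form. For the converse, pass to a composition factor with nonzero trace form and apply Theorems \ref{th:three} and \ref{th:two}. The simple algebras $\frso_n$ with $n<7$ are isomorphic to $\frsl_2$, $\frsp_4$ or $\frsl_4$.
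\end{proof}

\begin{remark}
For differentials of representations of algebraic groups, the absence of the types $F_4$, $E_6$, $E_7$ and $E_8$ agrees with \cite{Gar09}. Theorem \ref{th:main} shows that nonrestricted and projective representations do not bring them back. It also excludes every nonclassical simple Lie algebra in these characteristics, whether presently known or not.
\end{remark}

\section{Applications}\label{se:applications}

We first determine when the projective representation can be chosen to be linear.

\begin{theorem}\label{th:linear}
Let $p\in\{2,3\}$. A simple Lie algebra over $k$ has a linear representation with nonzero trace form if and only if it is isomorphic to $\frsl_n$ with $p\nmid n$ or, if $p=3$, to $\frso_n$ or $\frsp_{2n}$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:main}, we only have to exclude $\cL=\frpsl_n$ with $p\mid n$. Suppose that $V$ is an irreducible $\cL$-module with nonzero trace form. Then $\frs\cong\cL$, so $1\notin\frs$. Take as $\frt$ the diagonal torus, whose dimension is $n-2$.

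Let $p=2$. If $n=4$, the root spaces have dimension $4$ while $(*)$ holds, contradicting Proposition \ref{pr:coordinate}. If $n\geq6$, use the notation in the proof of Theorem \ref{th:two}. The vertices $\mu_i$ and $\mu_j$ take the value $1$ on $z_{\alpha_{ij}}$, and the other vertices take the value $0$, because $(\alpha_{ij}\vert\alpha_{il})=1$. So every vertex takes the value $1$ on
\[
z=z_{\alpha_{01}}+z_{\alpha_{23}}+\cdots+z_{\alpha_{n-2,n-1}}\in\frs.
\]
Then all the roots vanish on $z$, so $z$ is a scalar, and $z=1$. This is a contradiction.

Let $p=3$. The case $n=3$ is Lemma \ref{le:psl3}, so let $n\geq6$. Consider the $n/3$ diagonal blocks $\frsl_3$ in $\frsl_n$, and let $c_j\in\frs$ be the image of the identity matrix of the $j$-th block. Then $\sum_jc_j=0$. Each $c_j$ is a difference of two coroots, so $c_j\in T$ by Lemma \ref{le:string}. Let $u$ be the image of a coroot of the first block, so that $\tr(u^2)\neq0$. The operator $1-c_1^2$ is the projection onto $\ker c_1$, on which the first block acts through $\frpsl_3$. Thus Lemma \ref{le:psl3} gives $\tr(c_1^2u^2)=\tr(u^2)$. For $j\neq1$, $c_j$ is a sum of commutators of operators which commute with $c_1$ and $u$, so $\tr(c_jc_1u^2)=0$. Adding over $j$ we obtain $\tr(u^2)=0$, a contradiction.
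\end{proof}

We close with the Killing form. The characteristic $3$ case of the next result is the one studied by Brown \cite{Bro69}. It appears here as a special case of Theorem \ref{th:linear}.

\begin{theorem}\label{th:killing}
In characteristic $2$, no nonzero Lie algebra over $k$ has a nondegenerate Killing form. In characteristic $3$, the Lie algebras over $k$ with nondegenerate Killing form are the direct sums of simple algebras of the following types:
\begin{itemize}
\item $\frsl_n$ with $n\not\equiv0\pmod3$,
\item $\frso_n$ with $n\not\equiv2\pmod3$,
\item $\frsp_{2n}$ with $n\not\equiv2\pmod3$.
\end{itemize}
\end{theorem}

\begin{proof}
Any abelian ideal lies in the radical of the Killing form. By Dieudonn\'e's Theorem \cite[Chapter III]{Jac79}, a Lie algebra with a nondegenerate invariant symmetric form and no nonzero abelian ideals is a direct sum of simple ideals. The Killing form of such a sum is the orthogonal sum of the Killing forms of the summands. So Theorem \ref{th:linear} applies to each of them. Finally, the Killing forms of $\frsl_n$, $\frso_n$ and $\frsp_{2n}$ are, respectively, $2n$, $n-2$ and $2n+2$ times the trace form of the natural representation.
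\end{proof}

\end{document}
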